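\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\operatorname{poly}}

\title{Few Colorings Force Small Tables:\\
An Elementary Proof of Bj\"orklund's Coloring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bj\"orklund gave a randomized algebraic algorithm that distinguishes graphs with between $1$ and $s$ proper $k$-colorings from graphs with none. It runs in time $(\lfloor\Delta/2\rfloor+1)^{w}\,s\,\poly(n)$, where $\Delta$ is the maximum degree and $w$ is the width of a given path decomposition. We show that the textbook dynamic program, stopped when a table grows too large, already achieves this bound. The reason is that in a graph with between $1$ and $s$ colorings, every induced subgraph on $b$ vertices has at most $(\lfloor\Delta/2\rfloor+1)^{b}s$ colorings. The proof uses only Kempe chains and the inequality of arithmetic and geometric means. The algorithm is deterministic and also works for tree decompositions.
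\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple graph with $n\ge1$ vertices, $m$ edges and maximum degree $\Delta$, and
\[
D=\lfloor\Delta/2\rfloor+1 .
\]
A \emph{coloring} is a proper vertex coloring with colors from $\{1,\dots,k\}$, and $P(H)$ is the number of colorings of a graph $H$. We write $G[B]$ for the subgraph induced by $B\subseteq V$.

A \emph{path decomposition} of $G$ is a sequence of subsets of $V$, called \emph{bags}, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. Its \emph{width} is the largest bag size minus one. As usual, decompositions in the input have polynomially many bags.

We prove the following theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes $G$, a path decomposition of $G$ of width $w$, and positive integers $k$ and $s$, and runs in time $D^{w}s\,\poly(n)$. If $1\le P(G)\le s$, it answers Yes and outputs a coloring. If $P(G)=0$, it answers No.
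\end{theorem}

\paragraph{Previous results.}
The textbook dynamic program decides $k$-colorability in time $k^w\poly(n)$ \cite[Chapter~7]{book}. For $k\ge3$, Lokshtanov, Marx and Saurabh~\cite{LMS} showed that the base $k$ is optimal on general graphs under the Strong Exponential Time Hypothesis.

Bj\"orklund's main theorem \cite[Theorem~1]{Bj} is the Monte Carlo decision version of Theorem~\ref{thm:main}: when $1\le P(G)\le s$, the answer is Yes with constant probability. His proof develops a variant of the Alon--Tarsi theorem. It expresses signed counts of subgraphs as sums over roots of unity, shows by a second-moment argument that a random such count is nonzero with probability at least $1/s$, and computes the count by a specially designed dynamic program. A self-reduction then finds a coloring.

Jansen and Nederlof~\cite{JN} later removed the factor $s$, obtaining a Monte Carlo algorithm with running time $D^w\poly(n)$. This is the best known bound, and theirs is the only other proof of Bj\"orklund's theorem that we know. It combines the graph polynomial $\prod_{uv\in E}(x_u-x_v)$, the Isolation Lemma, and a specially designed dynamic program that evaluates weighted sums of this polynomial.

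\paragraph{What is new.}
Both earlier proofs need an algebraic encoding of colorings, a probabilistic argument against cancellation, and a dynamic program with only $D$ states per vertex. Our proof needs none of the three. We use the textbook algorithm, whose tables are lists of colorings of a bag, and show that these lists are short.

\begin{lemma}\label{lem:main}
If $P(G)\ge1$, then $P(G[B])\le D^{|B|}\,P(G)$ for every $B\subseteq V$.
\end{lemma}

Sections~\ref{sec:lemma} and~\ref{sec:alg} contain the whole proof of Theorem~\ref{thm:main}. It covers all $k$ and $\Delta$, and the only result it quotes is the AM--GM inequality. To our knowledge, Lemma~\ref{lem:main}, the deterministic form of the theorem, and the extension to counting and to tree decompositions in Section~\ref{sec:remarks} are new. We do not reprove the $s$-free randomized bound of~\cite{JN}.

\paragraph{Sources of the ideas.}
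Swapping the colors of a two-colored component goes back to Kempe~\cite{Kempe}. Counting edges over all pairs of color classes is the classical way to show that uniquely colorable graphs have many edges (Truszczy\'nski~\cite{Tru}, Xu~\cite{Xu}). Repeatedly choosing a rarest value is a standard halving argument.

Integers $1\le t_i\le k$ satisfying \eqref{eq:product} and \eqref{eq:sum} below can also be obtained by applying the Alon--F\"uredi theorem~\cite{AF} to the graph polynomial. That method is used to count colorings of sparse graphs in~\cite{BGGSZ,DKM}. Our direct argument also gives the constraint $t_i\le q_i$, which is what lets us round $\Delta/2$ down.

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

Let $b=|B|$. If $k\le D$, then $P(G[B])\le k^b\le D^bP(G)$. So assume $k>D$.

Order the vertices as $v_1,\dots,v_n$, with those of $B$ first. Let $I$ be the set of vertices that have no earlier neighbor. It is an independent set. Put $q_i=k$ if $v_i\in I$, and $q_i=k-1$ otherwise. Once $v_1,\dots,v_{i-1}$ are colored, at most $q_i$ colors are available for $v_i$. Since every $q_i\ge D$,
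\[
P(G[B])\le q_1\cdots q_b\le D^{\,b-n}\,q_1\cdots q_n .
\]
It therefore suffices to prove that $q_1\cdots q_n\le D^nP(G)$.

\paragraph{Step 1: choose rarest colors.}
Let $S_0$ be the set of all colorings of $G$. For $i=1,\dots,n$, let $t_i$ be the number of different colors that $v_i$ receives in members of $S_{i-1}$. Choose a least frequent one of these $t_i$ colors, and let $S_i$ consist of the members of $S_{i-1}$ that give it to $v_i$. Then $1\le|S_i|\le|S_{i-1}|/t_i$, so
\begin{equation}\label{eq:product}
t_1\cdots t_n\le P(G).
\end{equation}
The set $S_n$ consists of a single coloring $c$, and $S_{i-1}$ is the set of all colorings that agree with $c$ on $v_1,\dots,v_{i-1}$. In particular, $1\le t_i\le q_i$.

\paragraph{Step 2: count Kempe chains.}
For each unordered pair of distinct colors, consider the subgraph induced by the vertices that have one of these two colors under $c$. A \emph{chain} is a pair of colors together with a connected component of its subgraph. Each vertex lies in the subgraphs of exactly $k-1$ pairs, and each edge lies in exactly one. In any graph, the number of components is at least the number of vertices minus the number of edges. Hence there are at least $(k-1)n-m$ chains.

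A chain whose earliest vertex is $v_i$ has color pair $\{c(v_i),y\}$ for some $y\ne c(v_i)$, and it is determined by $i$ and $y$. Swapping the two colors on the chain gives another proper coloring. This coloring lies in $S_{i-1}$ and gives $v_i$ the color $y$. So at most $t_i-1$ chains have earliest vertex $v_i$, and
\begin{equation}\label{eq:sum}
\sum_{i=1}^n(t_i-1)\ge(k-1)n-m .
\end{equation}

\paragraph{Step 3: apply AM--GM.}
We have $m\le\Delta n/2$. We also have $m\le\Delta(n-|I|)$, because every edge has an end outside $I$. As $\Delta\le 2D-1$,
\[
m\le(2D-1)\min\Bigl\{\frac n2,\;n-|I|\Bigr\}
\le(2D-2)\,\frac n2+(n-|I|)=Dn-|I| .
\]
Put $r_i=q_i-(t_i-1)\ge1$. Since $\sum_i q_i=(k-1)n+|I|$, inequality \eqref{eq:sum} gives
\[
r_1+\dots+r_n\le m+|I|\le Dn .
\]
By AM--GM, $r_1\cdots r_n\le D^n$. Finally, $q_i=r_i+t_i-1\le r_it_i$, because $(r_i-1)(t_i-1)\ge0$. With \eqref{eq:product} we obtain
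\[
q_1\cdots q_n\le(r_1\cdots r_n)(t_1\cdots t_n)\le D^nP(G),
\]
as required.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:alg}

The algorithm is: \emph{run the textbook dynamic program, and answer No if a table ever has more than $D^{w+1}s$ entries.} We recall the program for completeness.

If $k\ge n$, give all vertices different colors. So assume $k<n$. Add an empty bag at each end of the decomposition. Pass from each bag to the next one vertex at a time, doing deletions before insertions. This gives a path decomposition $B_0,\dots,B_{2n}$ of width $w$ with $B_0=B_{2n}=\emptyset$.

Let $V_j=B_0\cup\dots\cup B_j$. The \emph{table} $T_j$ is the set of restrictions to $B_j$ of the colorings of $G[V_j]$. Thus $T_0$ consists of the empty coloring, and $T_{2n}\ne\emptyset$ if and only if $P(G)\ge1$. Each table is computed from the previous one.
\begin{itemize}
\item If step $j$ deletes $v$, then $V_j=V_{j-1}$. Drop the color of $v$ from each entry and remove duplicates by sorting.
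\item If step $j$ inserts $v$, extend each entry in all ways by a color for $v$ that is not used on its neighbors in $B_{j-1}$. This is correct because a neighbor of $v$ in $V_{j-1}$ has yet to share a bag with $v$, and so still lies in $B_{j-1}$.
\end{itemize}
With each entry we keep one coloring of $G[V_j]$ that produced it. If some $|T_j|$ exceeds $D^{w+1}s$, or if $T_{2n}$ is empty, we answer No. Otherwise we answer Yes and output the coloring kept in $T_{2n}$.

Each of the at most $2n$ steps starts from at most $D^{w+1}s$ entries and produces at most $k$ times as many. Since $k,D\le n$, the running time is $D^ws\,\poly(n)$ on every input.

If $P(G)=0$, the answer is No whether or not we stop early. Suppose that $1\le P(G)\le s$. Every entry of $T_j$ is a coloring of $G[B_j]$, so Lemma~\ref{lem:main} gives
\[
|T_j|\le P(G[B_j])\le D^{w+1}P(G)\le D^{w+1}s .
\]
Hence we never stop early, and we output a coloring.\qed

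\section{Remarks}\label{sec:remarks}

\paragraph{Unknown $s$.}
If $G$ is colorable, the size limit can be dropped. By the last display, the unmodified program finds a coloring in time $D^wP(G)\poly(n)$. This is a deterministic form of \cite[Corollary~2]{Bj}, with no self-reduction.

\paragraph{Tree decompositions and counting.}
Lemma~\ref{lem:main} holds for every vertex set, so it also applies to the bags of a tree decomposition of width $w$. Such a decomposition can be made \emph{nice} in polynomial time without increasing its width \cite[Chapter~7]{book}. This means that it is rooted, the root and leaf bags are empty, and every non-leaf node either has one child whose bag differs from its own in one vertex, or has two children whose bags equal its own.

At each node, list the colorings of its bag that extend to the subgraph induced by all bags in its subtree, together with the number of extensions. At a leaf this number is $1$. Insertions copy the numbers, and deletions add them over duplicates. At a node with two children, intersect the two lists by sorting and multiply the numbers. This is correct because the two sides share only the bag and have no edges between them outside it.

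With the same size limit, this finds a coloring and computes $P(G)$ exactly whenever $1\le P(G)\le s$. It takes deterministic time $D^ws\,\poly(n,k)$.

\paragraph{The base in Lemma~\ref{lem:main} is optimal for every $\Delta\ge2$.}
Take $k=D$ and $n$ large. Let $G$ have vertices $1,\dots,n$, with $i$ and $j$ adjacent when $0<|i-j|<k$. Its maximum degree is $2D-2$, and $P(G)=k!$. If $\Delta$ is odd, attach one pendant vertex to a vertex of maximum degree, which multiplies $P(G)$ by $k-1$. The set $B$ of multiples of $k$ is independent, so $P(G[B])=D^{|B|}$. As $n$ grows, $|B|$ tends to infinity while $P(G)$ stays fixed.

\end{document}
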